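\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\setlist{itemsep=.25em}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\red}{\twoheadrightarrow}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Syntactic Forcing Models for Streamless Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set is streamless if every infinite sequence of its elements contains a duplicate. Coquand and Spiwack asked whether, constructively, the product of two streamless sets is streamless. We show that this is unprovable. For each $k\ge1$ we give a syntactic forcing model with a set $A$ such that $A^k$ is streamless and $A^{k+1}$ is not. An effective version of the construction yields such a set in the presence of dependent choice and Markov's principle. From it we obtain unprovability in intensional Martin-L\"of type theory, where closure under products is known to follow from function extensionality. We also prove that closure follows from the fan theorem and countable choice.
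\end{abstract}

\section{Introduction}

A set $A$ is \emph{streamless} if every stream $s:\nat\to A$ contains a \emph{duplicate}, that is, a pair $i<j$ with $s(i)=s(j)$. Classically, this says that $A$ is finite. Constructively, it is the weakest of four notions of finiteness compared by Coquand and Spiwack~\cite{CS}. A set may be enumerated by a list, it may be of bounded size, it may be \emph{Noetherian} (the lists with a duplicate form an inductive bar), or it may be streamless. The first three notions are preserved by sums and products. For the fourth, Coquand and Spiwack proved closure under sums and left the following question open.
\begin{quote}\itshape
Is the Cartesian product of two streamless sets streamless?
\end{quote}

This is the case of equivalence relations in the intuitionistic Ramsey theorem, which Veldman and Bezem~\cite{VB} proved by bar induction. Without bar induction, streamless sets need not be Noetherian~\cite{BCNP}, so the product theorem for Noetherian sets does not apply. The corresponding statement for well quasi-orders has computable counterexamples~\cite{CMS}, but no decidable relation can serve as a counterexample here. Indeed, Parmann~\cite{Parmann} proved in Martin-L\"of type theory that a product of two streamless types is streamless if one factor has decidable equality. He also showed that function extensionality makes the equality of every streamless type decidable. To our knowledge these are the best results so far, and the question has remained open both for sets and for types.

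We shall answer it in the negative in both settings. Moreover, no finite power controls the next one.

\begin{theorem}\label{thm:main}
Let $k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item There is a Heyting-valued model of intuitionistic set theory IZF with a set $A$ such that $A^k$ is streamless, while $A^{k+1}$ has a stream of pairwise distinct elements. Every true sentence of analysis holds in this model.
\item There is such a set in the effective topos, and in a model of IZF with dependent choice, Markov's principle and Church's thesis.
\item Intensional Martin-L\"of type theory does not prove that $X^{k+1}$ is streamless whenever $X^k$ is.
\end{enumerate}
\end{theorem}

Part (b) covers Bishop's constructive mathematics. Part (c) shows that function extensionality cannot be dropped from Parmann's theorem. On the positive side, we show that the fan theorem and countable choice can take the place of bar induction.

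Our model for part (a) follows the style of the syntactic forcing models of Bezem, Buchholtz and Coquand~\cite{BBC}. In those models a condition is a finite set of atomic facts, covers are generated by the axioms to be forced, and equality is not built in. Non-geometric sentences are verified by extending conditions with fresh variables, and their truth can depend on whether substitutions may identify variables. Freshness and identification also appear in our proofs, as we now sketch.

Consider a table with infinitely many rows and $k+1$ columns. A fact says that two cells in one column are equal, and a condition is a finite set of facts that does not make two rows equal. Every stream of $k$-tuples of cells contains two tuples which, apart from shared cells, lie in unconnected parts of the table. Identifying these tuples affects at most $k$ cells of any row, and this cannot make two rows equal. So we may force a duplicate into every such stream. It remains to show that doing so creates no new streams, which is again a freshness argument.

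Type theory presents a further difficulty. A proof of streamlessness is a function that finds duplicates. This function must respect identity and conversion under binders, yet it must not allow us to decide equality. Ours takes the normal form of a stream and replaces all occurrences of constants of type $A$ by distinct fresh constants. It then searches for a duplicate in the resulting stream. Such a duplicate survives the substitution, in general not injective, that restores the original constants.

Section~\ref{sec:prelim} fixes the formal systems. The forcing model is constructed in Section~\ref{sec:forcing}, its effective version in Section~\ref{sec:effective}, and the model of type theory in Section~\ref{sec:types}. Section~\ref{sec:fan} contains the positive result and is constructive throughout. Elsewhere the metatheory is ZFC.

\section{Preliminaries}\label{sec:prelim}

\subsection{Sheaves on a poset}

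Let $P$ be a poset of conditions, where $q\supseteq p$ means that $q$ extends $p$. Suppose each $p$ has some \emph{basic covers}, which are sets of extensions of $p$ closed under further extension. Suppose also that for every basic cover $U$ of $p$ and every $q\supseteq p$, the extensions of $q$ in $U$ form a basic cover of $q$. Then a presheaf is a sheaf for the generated topology if and only if every matching family on a basic cover has a unique amalgamation \cite[C2.1]{Elephant}. The sheaves form a localic topos, which is the category of sets of a Heyting-valued model of IZF~\cite{Fourman}. We write $\Vdash$ for its forcing relation \cite[VI.7]{MM}.

The \emph{language of analysis} has variables for natural numbers and for functions $\nat\to\nat$. Its atomic formulas are equations between numerical terms, built by application and primitive recursive functions. Markov's principle, the limited principle of omniscience and the fan theorem for decidable bars are true sentences of this language.

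\subsection{Realizability}

In the effective topos~\cite{vanOosten}, and in McCarty's model of IZF~\cite{McCarty}, a sentence of arithmetic holds if and only if it is Kleene realizable. Both models satisfy dependent choice, Markov's principle, and Church's thesis, which says that every function $\nat\to\nat$ is computable.

\begin{lemma}\label{lem:real}
If $\phi$ is $\Pi^0_2$, $\psi$ is $\Sigma^0_1$, and $\forall\vec x.\,\phi\to\psi$ is true, then this sentence holds in both models.
\end{lemma}
\begin{proof}
If an instance of $\phi$ is realized, then it is true. The corresponding instance of $\psi$ is then true, and a realizer for it is found by search.
\end{proof}

\subsection{Type theory}

By MLTT we mean intensional Martin-L\"of type theory with $\Pi$, $\Sigma$, $+$, the types $\sy N_0,\sy N_1,\sy N$, identity types, and cumulative universes $\sy U_0,\sy U_1,\dots$ \`a la Russell. Judgmental equality is the congruence generated by the computation rules and the $\eta$-rule for functions. In particular, it allows conversion under binders. We take the rules with their formation premises. We use the based eliminator for identity types, from which the unbased one is definable. Streamlessness is the type
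\[
\Str(X):=\Pi(s:\sy N\to X)\,\Sigma(i:\sy N)\,\Sigma(d:\sy N)\;\sy{Id}(X,\,s\,i,\,s\,(\sy S(i+d))).
\]
Powers $X^k$ and tuples are formed by iterating binary products and pairs.

\section{The forcing model}\label{sec:forcing}

Fix $k\ge1$. The set of \emph{cells} is $W=\nat\times\set{0,\dots,k}$, and the cell $(n,c)$ lies in \emph{row} $n$ and \emph{column} $c$. Consider the coherent theory with one atom $w\doteq w'$ for any two cells in the same column. Its axioms are reflexivity, symmetry, transitivity, and
\[
(n,0)\doteq(m,0)\land\dots\land(n,k)\doteq(m,k)\to\bot\qquad(n\ne m).
\]
We identify a model of this theory with an equivalence relation on $W$.

\begin{definition}
An equivalence relation on $W$ is \emph{admissible} if it relates only cells in the same column, and no two distinct rows are related in every column. A \emph{condition} is an admissible relation generated by finitely many pairs. Conditions are ordered by inclusion. The \emph{support} of a condition is the finite set of rows containing a cell whose class is not a singleton.
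\end{definition}

\subsection{Amalgamation}

Let $r$ be admissible. Two rows are \emph{linked} if they contain $r$-related cells. A \emph{component} of $r$ is a class of the equivalence relation on rows generated by links. We say that a component contains the cells of its rows. The components of a condition are finite.

\begin{definition}\label{def:sep}
Let $u,v\in W^k$, and let $D$ be the set of positions $l$ such that $u_l$ and $v_l$ are not $r$-related. The pair $(u,v)$ is \emph{separated in $r$} if:
\begin{enumerate}[label=(\roman*)]
\item $u_l$ and $v_l$ lie in the same column, for all $l$;
\item $u_l\mathrel r u_m$ if and only if $v_l\mathrel r v_m$, for all $l,m$;
\item no component contains both $u_l$ and $v_m$ with $l,m\in D$.
\end{enumerate}
The pair \emph{avoids} a set $R$ of rows if no component meeting $R$ contains $u_l$ or $v_l$ with $l\in D$. We write $r+(u,v)$ for the equivalence relation generated by $r$ and all $(u_l,v_l)$.
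\end{definition}

\begin{lemma}\label{lem:merge}
If $(u,v)$ is separated in $r$, then $r+(u,v)$ is admissible. If the pair also avoids $R$, then every component of $r$ meeting $R$ is a component of $r+(u,v)$.
\end{lemma}
\begin{proof}
Let $S$ be the union of the components containing some $u_l$ with $l\in D$. By (ii) and (iii), the assignment $[u_l]\mapsto[v_l]$ for $l\in D$ is a well-defined injection from at most $k$ classes inside $S$ to classes outside $S$. The new relation unites each of these classes with its image and changes nothing else. This proves the second claim, and by (i) only cells in the same column become related.

Nothing changes between two rows that are both inside $S$ or both outside $S$. The cells of a row inside $S$ lie in $k+1$ distinct classes, since they are in distinct columns. At least one of these classes is unchanged, so its members are related to nothing outside $S$. Hence no two distinct rows become related in every column.
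\end{proof}

\begin{lemma}\label{lem:find}
Let $r$ be admissible, $R$ a finite set of rows, and $h:\nat\to W^k$. Assume that every component containing a cell of some $h(n)$ is finite. Then there are $i<j$ such that $(h(i),h(j))$ is separated in $r$ and avoids $R$.
\end{lemma}
\begin{proof}
Pass to an infinite subsequence on which the columns of the $h(n)_l$, and the truth values of $h(n)_l\mathrel r h(n)_m$, do not depend on $n$. This secures (i) and (ii).

For a fixed position $l$, either some component contains $h(n)_l$ for infinitely many $n$, or infinitely many components occur. In the first case some cell occurs infinitely often, because the component is finite. Passing to subsequences $k$ more times, we may thus assume that at each position either the cell is constant, or the components are pairwise distinct. Call positions of the second kind \emph{moving}.

Only finitely many components meet $R$. Choose $i$ such that the moving cells of $h(i)$ lie in none of them. Then choose $j>i$ such that the moving cells of $h(j)$ lie in none of them, and in no component containing a cell of $h(i)$. Every position in $D$ is moving, so (iii) holds and the pair avoids $R$.
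\end{proof}

Apply Lemma~\ref{lem:find} to the identity relation, whose components are single rows. We call a resulting pair $m=(h(i),h(j))$ an \emph{$R$-fresh pair from $h$}. Let $q$ be any condition with support in $R$. Then $m$ is also separated in $q$, since the cells at the positions in $D$ lie in rows outside $R$. Hence:
\begin{equation}\label{eq:fresh}
\parbox{0.84\textwidth}{$q+m$ is a condition. It arises from $q$ by pairing off some singleton classes in rows outside $R$.}
\end{equation}
We say that $m$ is \emph{fresh for} some given conditions and cells if $R$ contains their supports and rows.

\subsection{The coverage}

\begin{definition}
For a condition $p$ and any $h:\nat\to W^k$, let $U(p,h)$ be the set of conditions $q\supseteq p$ in which $h(i)$ and $h(j)$ are related coordinatewise for some $i<j$. These sets are the basic covers of $p$.
\end{definition}

For $q\supseteq p$, the extensions of $q$ in $U(p,h)$ form $U(q,h)$, as required. Define the presheaf $A$ by $A(p)=W/p$, with the quotient maps as transitions.

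\begin{lemma}\label{lem:sheaf}
Every constant presheaf is a sheaf, and so is $A$.
\end{lemma}
\begin{proof}
Let $U=U(p,h)$ and let $(x_q)_{q\in U}$ be a matching family. All fresh pairs below are taken from $h$. By~\eqref{eq:fresh}, $U$ is nonempty.

Suppose the presheaf is constant. Given $q,q'\in U$, take $m$ fresh for both. Then $x_q=x_{q+m}=x_{p+m}=x_{q'+m}=x_{q'}$. So the family is constant and has a unique amalgamation.

For $A$ we first make an observation.
\begin{itemize}
\item[$(*)$] Let $q\in U$ and $x_q=[w]$. If $m$ is fresh for $q$ and $w$, and $x_{p+m}=[w']$, then $w'\mathrel q w$.
\end{itemize}
Indeed, $q+m$ extends both $q$ and $p+m$, so it relates $w$ and $w'$. By~\eqref{eq:fresh}, the class of $w$ in $q+m$ is its class in $q$.

Take $m_1$ fresh for $p$, put $q_1=p+m_1$, and write $x_{q_1}=[w_1]$. Take $m_2$ fresh for $q_1$ and $w_1$, put $q_2=p+m_2$, and write $x_{q_2}=[w]$. By $(*)$ we also have $x_{q_1}=[w]$. Moreover $q_1\cap q_2=p$, because the pairs added by $m_2$ lie outside the support of $q_1$. In particular there is at most one amalgamation.

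We claim that $[w]\in A(p)$ is one. Let $q\in U$ and $x_q=[z]$. Take $m$ fresh for $q,q_1,q_2,z,w$, and write $x_{p+m}=[w']$. Three applications of $(*)$ give $w'\mathrel q z$, $w'\mathrel{q_1}w$ and $w'\mathrel{q_2}w$. The last two give $w'\mathrel p w$, whence $z\mathrel q w$.
\end{proof}

\subsection{The canonical model}

By Lemma~\ref{lem:sheaf}, the natural numbers object is the constant presheaf $\nat$. Exponentials of sheaves are computed as in presheaves. So for any sheaf $F$, a stream in $F$ at $p$ is just a sequence of elements of $F(p)$. In particular, the object of functions $\nat\to\nat$ is the constant presheaf $\nat^\nat$. No condition has an empty cover, since the sheaf $\nat$ has more than one section at every condition.

\begin{theorem}\label{thm:forcing}
Every condition forces that $A^k$ is streamless and that $A^{k+1}$ has a stream of pairwise distinct elements. A sentence of analysis is forced if and only if it is true.
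\end{theorem}
\begin{proof}
Let $s$ be a stream in $A^k$ at $p$, and choose representatives $h(n)\in W^k$ for the $s(n)$. Each member of $U(p,h)$ forces $s(i)=s(j)$ for some $i<j$. Hence $p$ forces that $s$ has a duplicate.

Let $g(n)$ be the tuple of the classes of $(n,0),\dots,(n,k)$. Since $A$ is a sheaf, $q\Vdash g(i)=g(j)$ means that $q$ relates rows $i$ and $j$ in every column. For $i\ne j$ no condition does so, and hence $g(i)\ne g(j)$ is forced.

Finally, we show by induction on a formula $\phi$ of analysis, with parameters, that $p\Vdash\phi$ if and only if $\phi$ is true. For atoms, $\land$, $\to$ and $\forall$ this is immediate, as both sorts are constant presheaves. For $\bot$, $\lor$ and $\exists$ it follows because every cover is nonempty.
\end{proof}

This proves Theorem~\ref{thm:main}(a).

\section{An effective generic relation}\label{sec:effective}

To accommodate countable choice, we construct a single computable chain of conditions that meets the covers given by computable streams. We cannot wait for a computation that may diverge, so we use the finite injury method. In the terminology of Andrews and Sorbi~\cite{AS}, the following theorem gives a computably enumerable (c.e.) equivalence relation whose $k$-th power is dark and whose $(k+1)$-st power is light.

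\begin{theorem}\label{thm:ce}
There is a c.e.\ admissible relation $\sim$ such that every computable $h:\nat\to W^k$ has $h(i)\sim h(j)$ coordinatewise for some $i<j$.
\end{theorem}
\begin{proof}
Let $h_0,h_1,\dots$ be a standard enumeration of the partial computable functions from $\nat$ to $W^k$. Let $\ell(e,s)$ be the largest $\ell\le s$ such that $h_e(0),\dots,h_e(\ell-1)$ all converge within $s$ steps. We define conditions $p_0\subseteq p_1\subseteq\cdots$, starting from the identity relation.

Say that $e$ is \emph{met} at stage $s$ if $p_s$ relates $h_e(i)$ and $h_e(j)$ coordinatewise for some $i<j<\ell(e,s)$. In that case put $R(e,s)=\emptyset$. Otherwise let $R(e,s)$ be the set of rows occurring in the tuples $h_e(n)$ with $n<\ell(e,s)$.

At stage $s$, look for the least $e\le s$ that is not met and has $i<j<\ell(e,s)$ such that $(h_e(i),h_e(j))$ is separated in $p_s$ and avoids $\bigcup_{d<e}R(d,s)$. If there is one, take the least such pair $(i,j)$ and put $p_{s+1}=p_s+(h_e(i),h_e(j))$. We then say that $e$ \emph{acts}. Otherwise put $p_{s+1}=p_s$.

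The construction is computable, and each $p_s$ is a condition by Lemma~\ref{lem:merge}. Thus ${\sim}=\bigcup_sp_s$ is c.e.\ and admissible. Each $e$ acts at most once, since it is met ever after.

We prove by induction on $e$ that $R(e,s)$ is eventually constant, and that $e$ is eventually met if $h_e$ is total. Both claims are clear if $e$ is eventually met or $h_e$ is not total. So suppose that $h_e$ is total and $e$ is never met. Choose $s_0\ge e$ such that from stage $s_0$ on no $d\le e$ acts and $\bigcup_{d<e}R(d,s)$ has a constant value $R$.

The sets $R(e,s)$ increase, and every pair added at a stage $s\ge s_0$ avoids $R(e,s)$. By Lemma~\ref{lem:merge}, a component that meets $R(e,s)$ at such a stage never changes again. Therefore every component of $\sim$ containing a cell of some $h_e(n)$ is finite. Lemma~\ref{lem:find} gives $i<j$ such that $(h_e(i),h_e(j))$ is separated in $\sim$ and avoids $R$.

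For large $s$ we have $j<\ell(e,s)$, and $p_s$ agrees with $\sim$ on the cells of these two tuples. Each component of $p_s$ is contained in one of $\sim$. So the pair is separated in $p_s$ and avoids $R$ there. But then some $d\le e$ acts at stage $s$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Define $\sim$ by a $\Sigma^0_1$ formula. By Lemma~\ref{lem:real}, both realizability models satisfy that $\sim$ is an admissible equivalence relation, and that every total $h_e$ has two $\sim$-related values at distinct arguments.

Inside either model, put $A=W/{\sim}$. By countable choice, a stream in $A^k$ lifts to a function $h:\nat\to W^k$. By Church's thesis $h$ is some $h_e$, so the stream has a duplicate. By admissibility, the rows form a stream of pairwise distinct elements of $A^{k+1}$.
\end{proof}

\section{Intensional type theory}\label{sec:types}

Fix the relation $\sim$ of Theorem~\ref{thm:ce}. We interpret MLTT in an untyped calculus by Tait's computability method, as adapted to dependent types by Martin-L\"of~\cite{ML}. The calculus has an operator that computes on closed normal forms. This device goes back to Church's $\delta$~\cite{Church}, and P\'edrot~\cite{Pedrot} used it to prove that Church's thesis is consistent with type theory. Our operator, however, is prevented from seeing the names of constants.

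\subsection{A calculus with tokens}

Erase from the terms of MLTT the domains of abstractions, the motives of eliminators and all other type annotations, as well as the argument of $\sy{refl}$. Express all binding by $\lambda$. What remains is built from variables by abstraction, application, and the following symbols of fixed arity:
\begin{itemize}
\item \emph{type formers} $\Pi(B,C)$, $\Sigma(B,C)$, $B+C$, $\sy{Id}(B,b,b')$, $\sy N_0$, $\sy N_1$, $\sy N$, $\sy U_n$;
\item \emph{constructors} $(t,u)$, $\sy{inl}\,t$, $\sy{inr}\,t$, $\sy{refl}$, $\star$, $0$, $\sy S\,t$;
\item \emph{eliminators} $\sy{split}(f,t)$, $\sy{case}(f,g,t)$, $\sy J(d,t)$, $\sy{abort}(t)$, $\sy{unit}(d,t)$, $\sy{rec}(d,f,t)$, whose last argument is called \emph{major}.
\end{itemize}
Besides $\beta$ and $\eta$ we have the $\iota$-rules
\begin{align*}
\sy{split}(f,(t,u))&\to f\,t\,u, & \sy J(d,\sy{refl})&\to d,\\
\sy{case}(f,g,\sy{inl}\,t)&\to f\,t, & \sy{unit}(d,\star)&\to d,\\
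\sy{case}(f,g,\sy{inr}\,t)&\to g\,t, & \sy{rec}(d,f,0)&\to d,\\
\sy{rec}(d,f,\sy S\,t)&\to f\,t\,\sy{rec}(d,f,t).
\end{align*}
We add a nullary type former $\sy A$, unary symbols $\sy G$ and $\sy M$, and constants called \emph{tokens}. The tokens are $\sy a_w$ for $w\in W$, and the \emph{blanks} $\sy z_0,\sy z_1,\dots$. We write $\bar n$ for the numeral of $n$. A subterm is \emph{closed} if it has no free variables, where a variable bound outside the subterm counts as free in it.

\begin{definition}
A term is \emph{normal} if it contains no $\beta$-, $\eta$- or $\iota$-redex and no closed subterm of the form $\sy G(t)$ or $\sy M(t)$. A normal term is \emph{neutral} if it is a variable, or has the form $\sy G(t)$ or $\sy M(t)$, or is a neutral term applied to an argument, or is an eliminator with a neutral major argument.
\end{definition}

Every neutral term has a free variable. Two terms have the same \emph{shape} if they differ only in which tokens occur at their token positions. Being closed, normal or neutral depends only on the shape. Let $s^\circ$ be the result of replacing the token occurrences of $s$, from left to right, by $\sy z_0,\sy z_1,\dots$. It too depends only on the shape of $s$.

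Given a partial function $\delta$ from terms to $\nat^2$, we add the rules
\begin{align*}
\sy G(\bar n)&\to(\sy a_{(n,0)},\dots,\sy a_{(n,k)}),\\
\sy M(s)&\to(\bar\imath,(\bar d,\sy{refl}))\qquad\text{if $s$ is closed and normal, and $\delta(s^\circ)=(i,d)$.}
\end{align*}
All rules apply in every context, and $\red$ denotes many-step reduction. Normal terms are irreducible. Reduction creates neither free variables nor blanks.

A relation $\rho$ on tokens extends to terms: $t\mathrel\rho t'$ if $t$ and $t'$ have the same shape and corresponding tokens are $\rho$-related. Let $\approx$ be the equivalence relation on tokens with $\sy a_w\approx\sy a_{w'}$ if and only if $w\sim w'$, and with each blank related only to itself. \emph{Conversion}, written $\equiv$, is the equivalence relation on terms generated by $\to$ and $\approx$. It is a congruence and is stable under substitution.

\begin{lemma}\label{lem:cr}
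The following hold for every $\delta$.
\begin{enumerate}[label=(\roman*)]
\item Reduction is confluent.
\item Let $\rho$ relate each $\sy a_w$ to itself. If $t\mathrel\rho t'$ and $t\red u$, then $t'\red u'$ for some $u'$ with $u\mathrel\rho u'$.
\item $t\equiv t'$ if and only if $t\red u$ and $t'\red u'$ for some $u\approx u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A left-linear higher-order rewrite system whose critical pairs are all trivial is confluent~\cite{vOvR}. The left-hand sides of the new rules are distinct closed terms with no redex as a proper subterm. Their head symbols do not occur in the $\beta$-, $\eta$- and $\iota$-rules. So the only critical pairs are the usual trivial ones between $\beta$ and $\eta$.

(ii) It suffices to treat one step. Whether a position holds a redex depends only on the shape, so we can contract the same position in $t'$. The $\beta$-, $\eta$- and $\iota$-rules only move, copy or delete subterms. The $\sy G$-rule produces the same tokens $\sy a_w$ on both sides. The $\sy M$-rule produces the same token-free term on both sides.

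(iii) The stated relation is symmetric, contains $\to$ and $\approx$, and is contained in $\equiv$. It is transitive by (i), and by (ii) for $\approx$.
\end{proof}

By (iii), type formers and constructors are injective and pairwise disjoint up to conversion. They are not convertible to tokens or to neutral terms. Also, no closed term is convertible to a neutral term.

\subsection{The search operator}

\begin{lemma}\label{lem:delta}
We can choose $\delta$ with the following property. Let $s$ be closed and normal, and assume that $s\,\bar n$ reduces to a $k$-tuple of tokens for every $n$. Then $\delta(s^\circ)$ is defined, and its value $(i,d)$ satisfies $s\,\bar\imath\equiv s\,\overline{i+d+1}$.
\end{lemma}
\begin{proof}
For a program index $e$, let $\red_e$ be the reduction relation obtained when $\delta$ is the partial function computed by $e$. It is c.e., uniformly in $e$. Call $(i,d)$ \emph{$e$-good for $t$} if there are $k$-tuples of tokens $\tau\approx\tau'$ with
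\[
t\,\bar\imath\red_e\tau\qquad\text{and}\qquad t\,\overline{i+d+1}\red_e\tau'.
\]
Since $\sim$ is c.e., this is a c.e.\ property of $e,t,i,d$. So there is a partial computable function $\psi(e,t)$ that returns an $e$-good pair for $t$ whenever one exists, and diverges otherwise. By Kleene's recursion theorem, some $e$ computes $\psi(e,-)$. We let $\delta$ be this function.

Now let $s$ be as stated, with $m$ token occurrences. Let $\sigma$ be the map on tokens that sends $\sy z_l$, for $l<m$, to the token it replaced in $s$, and fixes all other tokens. Then $\sigma(s^\circ)=s$. The map $\sigma$ need not be injective, but it preserves $\approx$.

Apply Lemma~\ref{lem:cr}(ii) to the converse of the graph of $\sigma$. For each $n$ we obtain a $k$-tuple of tokens $\tau_n$ with
\[
s^\circ\,\bar n\red\tau_n\qquad\text{and}\qquad s\,\bar n\red\sigma(\tau_n).
\]
By confluence $\tau_n$ is unique, and so it can be computed from $n$ by search.

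The only blanks that can occur in $\tau_n$ are $\sy z_0,\dots,\sy z_{m-1}$. Hence there is an infinite computable set of numbers $n_0<n_1<\cdots$ for which the tuples $\tau_{n_r}$ have the same blanks at the same positions. Define $h(r)\in W^k$ by reading off the cells named in $\tau_{n_r}$, with one fixed cell at the blank positions. Theorem~\ref{thm:ce}, applied to $h$, gives $r<r'$ with $\tau_{n_r}\approx\tau_{n_{r'}}$. So an $e$-good pair for $s^\circ$ exists, and $\delta(s^\circ)$ is defined.

Its value $(i,d)$ is $e$-good, so $\tau_i\approx\tau_{i+d+1}$ by uniqueness. Applying $\sigma$ gives $s\,\bar\imath\equiv s\,\overline{i+d+1}$.
\end{proof}

From now on $\delta$ is fixed as in this lemma.

\subsection{Soundness}

Let $\Nf$ and $\Ne$ be the sets of terms convertible to a normal term and to a neutral term, respectively. Below, ``generated by'' includes closure under conversion.

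\begin{definition}\label{def:red}
By recursion on $n$, we define inductively when a term $T$ is a \emph{type of level $n$}, together with its set $\den T$ of \emph{reducible} terms. The cases are as follows, where $B$ is assumed to be a type of level $n$.
\begin{enumerate}
\item $T\in\Ne$ or $T\equiv\sy N_0$. Then $\den T=\Ne$.
\item $T\equiv\sy A$. Then $\den T$ is generated by $\Ne$ and the tokens.
\item $T\equiv\sy N_1$. Then $\den T$ is generated by $\Ne$ and $\star$.
\item $T\equiv\sy N$. Then $\den T$ is generated by $\Ne$, $0$, and closure under $\sy S$.
\item $T\equiv B+C$, with $C$ a type of level $n$. Then $\den T$ is generated by $\Ne$, all $\sy{inl}\,b$ with $b\in\den B$, and all $\sy{inr}\,c$ with $c\in\den C$.
\item $T\equiv\sy{Id}(B,b,b')$, with $b,b'\in\den B$. Then $\den T$ is generated by $\Ne$ and, provided that $b\equiv b'$, by $\sy{refl}$.
\item $T\equiv\Sigma(B,C)$ or $T\equiv\Pi(B,C)$, where $C\in\Nf$ and $C\,b$ is a type of level $n$ for all $b\in\den B$. In the first case $\den T$ is generated by $\Ne$ and all $(b,c)$ with $b\in\den B$ and $c\in\den{C\,b}$. In the second case
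\[\den T=\set{f\in\Nf\mid f\,b\in\den{C\,b}\text{ for all }b\in\den B}.\]
\item $T\equiv\sy U_m$ with $m<n$. Then $\den T$ is the set of types of level $m$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:red}
\begin{enumerate}[label=(\roman*)]
\item The set $\den T$ is closed under conversion and depends only on the conversion class of $T$. Types of level $n$ are types of level $n+1$.
\item Every type $T$ lies in $\Nf$, and $\Ne\subseteq\den T\subseteq\Nf$.
\item A closed term in $\den{\sy N}$ reduces to a numeral, and one in $\den{\sy A}$ reduces to a token. A closed term in $\den{\Sigma(B,C)}$ reduces to a pair of closed terms $b\in\den B$ and $c\in\den{C\,b}$. If $\den{\sy{Id}(B,b,b')}$ contains a closed term, then $b\equiv b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are proved by induction on Definition~\ref{def:red}. For (i) we use that the type formers are injective and disjoint. For (ii) we use that a type former or constructor with normal arguments is normal. In the case of $\Pi$, if $f\in\Ne$ and $b\in\den B\subseteq\Nf$, then $f\,b\in\Ne\subseteq\den{C\,b}$. Part (iii) follows from Lemma~\ref{lem:cr}(iii), because $\Ne$ contains no closed term.
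\end{proof}

We identify the terms of MLTT with their erasures. A substitution $\gamma$ is \emph{reducible} for a context $\Gamma$ if, for each $x:B$ in $\Gamma$, the term $B\gamma$ is a type and $x\gamma\in\den{B\gamma}$.

\begin{theorem}[Soundness]\label{thm:sound}
If $\Gamma\vdash t:T$ in MLTT and $\gamma$ is reducible for $\Gamma$, then $T\gamma$ is a type and $t\gamma\in\den{T\gamma}$.
\end{theorem}
\begin{proof}
We use induction on the derivation. Judgmentally equal terms have convertible erasures, since $\equiv$ is a congruence containing the $\beta$-, $\eta$- and $\iota$-rules. With Lemma~\ref{lem:red}(i), this settles conversion and cumulativity.

The rules for variables, formation, introduction and application follow directly from Definition~\ref{def:red}, once we know that the abstractions involved lie in $\Nf$. For $(\lambda x.u)\gamma$, take $x$ fresh. It is neutral, so mapping it to itself extends $\gamma$ to a reducible substitution. By the induction hypothesis and Lemma~\ref{lem:red}(ii), the body is convertible to a normal term $u_0$. Then $\lambda x.u_0$ is normal, or $\eta$-reduces to a normal term.

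Consider an eliminator, and let $u$ be its major argument after substitution. By the induction hypothesis, the required instance of the motive is a type. The other arguments lie in $\Nf$, by the argument just given. If $u\in\Ne$, then the whole term lies in $\Ne$ and is therefore reducible.

Otherwise $u$ is convertible to a constructor with reducible arguments. The $\iota$-rule then converts the whole term to one that is reducible by the induction hypothesis. For $\sy{rec}$ this uses a side induction on the generation of $\den{\sy N}$. For $\sy J(d,u)$ with $u\in\den{\sy{Id}(B,b,b')}\setminus\Ne$, we have $u\equiv\sy{refl}$ and $b\equiv b'$. So the motive at $b',u$ is convertible to the motive at $b,\sy{refl}$, at which $d$ is reducible.
\end{proof}

\subsection{The counterexample}

We have $\sy A\in\den{\sy U_0}$. By soundness, $\Str(\sy A^k)$ and $\sy N\to\sy A^{k+1}$ are types.

\begin{lemma}\label{lem:GM}
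$\lambda x.\sy G(x)\in\den{\sy N\to\sy A^{k+1}}$ and $\lambda x.\sy M(x)\in\den{\Str(\sy A^k)}$.
\end{lemma}
\begin{proof}
Both terms are normal. A term $t\in\den{\sy N}$ is convertible to a numeral, or to $\sy S(\cdots(\sy S\,u))$ with $u$ neutral. In the first case $\sy G(t)$ is convertible to a $(k+1)$-tuple of tokens, and in the second case it lies in $\Ne$. Either way it is reducible.

Let $s\in\den{\sy N\to\sy A^k}$. As all our sets are closed under conversion, we may assume that $s$ is normal. If $s$ is not closed, then $\sy M(s)$ is neutral and hence reducible. If $s$ is closed, then each $s\,\bar n$ reduces to a $k$-tuple of tokens, by Lemma~\ref{lem:red}(iii). Lemma~\ref{lem:delta} now gives $\sy M(s)\to(\bar\imath,(\bar d,\sy{refl}))$ with $s\,\bar\imath\equiv s\,(\sy S(\bar\imath+\bar d))$. So this triple is reducible at the required $\Sigma$-type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
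Suppose that MLTT has a closed term
\[t:\Pi(X:\sy U_0)\;\Str(X^k)\to\Str(X^{k+1}).\]
By Theorem~\ref{thm:sound} and Lemma~\ref{lem:GM}, the closed term $t\,\sy A\,(\lambda x.\sy M(x))\,(\lambda x.\sy G(x))$ is reducible at the type expressing that $\lambda x.\sy G(x)$ has a duplicate. Lemma~\ref{lem:red}(iii) yields $i<j$ with $\sy G(\bar\imath)\equiv\sy G(\bar\jmath)$. By Lemma~\ref{lem:cr}(iii), $\sy a_{(i,c)}\approx\sy a_{(j,c)}$ for every column $c$. This contradicts the admissibility of $\sim$.
\end{proof}

\begin{corollary}
MLTT proves neither that products of streamless types are streamless, nor that streamless types have decidable equality.
\end{corollary}
\begin{proof}
The first claim is the case $k=1$. The second follows, since MLTT proves that a product of streamless types is streamless when one factor has decidable equality~\cite{Parmann}.
\end{proof}

\begin{remark}
The derivation of decidable equality from function extensionality compares a constant stream with one that has been redefined at a single index. When the new value equals the old one, the two streams agree pointwise. Their normal forms nevertheless have different shapes, so $\sy M$ may return different duplicates for them.
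\end{remark}

\section{The fan theorem}\label{sec:fan}

In this section we reason constructively and use choice only where stated. We take the \emph{fan theorem} in its full form. Let $X_0,X_1,\dots$ be inhabited finite subsets of $\nat$, and let $P$ be any property of finite sequences. If every $\sigma\in\prod_nX_n$ has an initial segment in $P$, then there is a uniform bound on the length needed.

\begin{lemma}\label{lem:fan}
Assume the fan theorem. Let $B$ be streamless, let $b:\nat\to B$, and let $X_0,X_1,\dots$ be inhabited finite subsets of $\nat$. Then there are $n$ and $\chi:X_n\to\set{1,\dots,n}$ such that $\chi(x)=\chi(y)$ implies $b(x)=b(y)$.
\end{lemma}
\begin{proof}
For every $\sigma\in\prod_nX_n$, the stream $b\circ\sigma$ has a duplicate. So there is $N$ such that every $\sigma\in\prod_{n\le N}X_n$ has $i<j\le N$ with $b(\sigma(i))=b(\sigma(j))$. Pick such a pair for each of these finitely many $\sigma$. Let $\simeq$ be the equivalence relation on $X_0\cup\dots\cup X_N$ generated by the resulting pairs $(\sigma(i),\sigma(j))$. It is decidable, and $x\simeq y$ implies $b(x)=b(y)$.

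Suppose each $X_n$ with $n\le N$ met more than $n$ classes of $\simeq$. Then we could successively choose $\sigma(0),\dots,\sigma(N)$ in pairwise distinct classes, contrary to the definition of $\simeq$. By decidability, some $X_n$ meets at most $n$ classes. Numbering these classes gives $\chi$.
\end{proof}

\begin{theorem}\label{thm:fan}
Assume the fan theorem.
\begin{enumerate}[label=(\roman*)]
\item If $A$ is streamless, then so is $A^k$ for every $k\ge1$.
\item Assume also countable choice for natural numbers. If $A$ and $B$ are streamless, then so is $A\times B$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Given a stream $t$ in $A^k$, let $b$ list the entries of $t(0),t(1),\dots$ in order. Let $X_n$ consist of the indices of the entries of the first $n^k+1$ tuples. Take $n$ and $\chi$ from Lemma~\ref{lem:fan}. There are only $n^k$ patterns of $\chi$-values, so two of these tuples have the same pattern. They are equal.

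(ii) We first show, by induction on $m$, that every stream $a$ in $A$ is constant on some set of $2^m$ indices. The case $m=0$ is trivial. For the step, apply the induction hypothesis to the tails of $a$. By countable choice we obtain a sequence of pairwise disjoint sets of size $2^m$, on each of which $a$ is constant. The stream of these constant values has a duplicate, and we take the union of the two corresponding sets.

Now let $(a(n),b(n))_n$ be a stream in $A\times B$. By countable choice there are sets $X_n$ of $n+1$ indices on which $a$ is constant. Take $n$ and $\chi$ from Lemma~\ref{lem:fan}. Two distinct members of $X_n$ have the same $\chi$-value, and they form a duplicate.
\end{proof}

\begin{remark}
The fan theorem for decidable bars does not suffice for part (i), because it holds in the model of Theorem~\ref{thm:forcing}.
\end{remark}

\section{Concluding remarks and open problems}

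Closure of streamless sets under products is independent of IZF with dependent choice. It holds classically and follows from the fan theorem, but it fails in the effective topos. For identity types it follows from function extensionality and is unprovable in MLTT alone.

We do not know whether countable choice can be omitted from Theorem~\ref{thm:fan}(ii). Since $A\times B$ embeds in $(A+B)^2$, it would be enough to derive closure under sums from the fan theorem.

A second problem concerns groups. Myasnikov and Osin~\cite{MO} call a finitely generated group \emph{algorithmically finite} if no algorithm lists infinitely many pairwise distinct elements of it. For a recursively presented group this is streamlessness in the effective topos. Klyachko and Mongush~\cite{KM} constructed an infinite such group all of whose finite powers are algorithmically finite. The sets of Theorem~\ref{thm:ce} carry no group structure, and we leave open whether that theorem has an analogue for finitely generated, recursively presented groups.

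\begin{thebibliography}{99}

\bibitem{AS} U.~Andrews and A.~Sorbi. Joins and meets in the structure of ceers. \emph{Computability} 8 (2019), 193--241.

\bibitem{BBC} M.~Bezem, U.~Buchholtz and T.~Coquand. Syntactic forcing models for coherent logic. \emph{Indag. Math.} 29 (2018), 1441--1464.

\bibitem{BCNP} M.~Bezem, T.~Coquand, K.~Nakata and E.~Parmann. Realizability at work: separating two constructive notions of finiteness. In \emph{TYPES 2016}, LIPIcs 97, 2018.

\bibitem{CMS} P.~Cholak, A.~Marcone and R.~Solomon. Reverse mathematics and the equivalence of definitions for well and better quasi-orders. \emph{J. Symbolic Logic} 69 (2004), 683--712.

\bibitem{Church} A.~Church. \emph{The Calculi of Lambda-Conversion}. Princeton University Press, 1941.

\bibitem{CS} T.~Coquand and A.~Spiwack. Constructively finite? In \emph{Contribuciones cient\'ificas en honor de Mirian Andr\'es G\'omez}, Universidad de La Rioja, 2010, 217--230.

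\bibitem{Fourman} M.~P.~Fourman. Sheaf models for set theory. \emph{J. Pure Appl. Algebra} 19 (1980), 91--101.

\bibitem{Elephant} P.~T.~Johnstone. \emph{Sketches of an Elephant}. Oxford University Press, 2002.

\bibitem{KM} A.~A.~Klyachko and A.~K.~Mongush. Residually finite algorithmically finite groups, their subgroups and direct products. \emph{Math. Notes} 98 (2015).

\bibitem{MM} S.~Mac~Lane and I.~Moerdijk. \emph{Sheaves in Geometry and Logic}. Springer, 1994.

\bibitem{ML} P.~Martin-L\"of. An intuitionistic theory of types. In \emph{Twenty-Five Years of Constructive Type Theory}, Oxford University Press, 1998, 127--172.

\bibitem{McCarty} C.~McCarty. Realizability and recursive set theory. \emph{Ann. Pure Appl. Logic} 32 (1986), 153--183.

\bibitem{MO} A.~Myasnikov and D.~Osin. Algorithmically finite groups. \emph{J. Pure Appl. Algebra} 215 (2011), 2789--2796.

\bibitem{vanOosten} J.~van Oosten. \emph{Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.

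\bibitem{vOvR} V.~van Oostrom and F.~van Raamsdonk. Weak orthogonality implies confluence: the higher-order case. In \emph{Logical Foundations of Computer Science}, LNCS 813, 1994, 379--392.

\bibitem{Parmann} E.~Parmann. Investigating streamless sets. In \emph{TYPES 2014}, LIPIcs 39, 2015, 187--201.

\bibitem{Pedrot} P.-M.~P\'edrot. ``Upon this quote I will build my Church thesis''. In \emph{LICS 2024}, ACM, 2024.

\bibitem{VB} W.~Veldman and M.~Bezem. Ramsey's theorem and the pigeonhole principle in intuitionistic mathematics. \emph{J. London Math. Soc.} 47 (1993), 193--211.

\end{thebibliography}

\end{document}
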